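# Rigid cohomology with coefficients: links with étale, Witt and syntomic cohomologies

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Thickenings and Robba rings
2. Cohomologies with compact supports
3. Fixed points of Frobenius
4. Comparison with rigid cohomology

**Résumé.** Soit $E$ un $F$-isocristal surconvergent quelconque sur un schéma séparé de type fini sur un corps parfait. Nous exprimons sa cohomologie rigide à supports compacts comme limite, suivant le Frobenius, d'un complexe syntomique. Si les pentes de $E$ sont $\geq 0$, la partie de pentes $<1$ se calcule par les vecteurs de Witt, et celle de pente $0$ par un faisceau étale constructible. Ces bornes sont optimales.

**Abstract.** Let $E$ be any overconvergent $F$-isocrystal on a separated scheme of finite type over a perfect field. We express its rigid cohomology with compact supports as the limit along Frobenius of a syntomic complex. If the slopes of $E$ are $\geq 0$, which can always be arranged by a twist, the part of slopes $<1$ is computed by Witt vectors. The part of slope $0$ is then the étale cohomology with compact supports of a constructible $p$-adic sheaf, which need be neither lisse nor overconvergent. Both ranges of slopes are optimal.

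*Keywords:* overconvergent $F$-isocrystals, rigid cohomology, syntomic cohomology, Witt vector cohomology, unit-root sheaves.

## Introduction

A unit-root overconvergent $F$-isocrystal $E$ on a variety $X$ corresponds to a lisse $p$-adic sheaf $\mathcal F$. Over an algebraically closed field, Étesse [Et, (3.3.13)], extending his work with Le Stum [E-LS 2], identifies $H^i_{\text{ét},c}(X,\mathcal F)$ with the Frobenius invariants of $H^i_{\mathrm{rig},c}(X,E)$. His hypothesis forces $\mathcal F$ to become unramified on an alteration [Tsu]. It excludes, for instance, the unit-root sheaf of a modular family of elliptic curves [Cr]. For constant coefficients, Berthelot, Bloch and Esnault [B-B-E] describe all slopes $<1$ by Witt vector cohomology. We extend both comparisons to arbitrary $E$, with no condition on the singularities of $X$, the Newton polygon of $E$ or its ramification.

In §1 we evaluate $E$ on $p$-adic thickenings of a compactification of $X$. The support condition is expressed by a Robba ring [(1.3.1)].

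In §2 this gives a syntomic cohomology [def (2.2)] and a Witt cohomology [prop (2.4)], both with compact supports and coefficients in $E$.

In §3 we assume that the slopes of $E$ are $\geq0$. We construct a lattice stable under the Frobenius $\phi$ [lemma (3.1)], and show that unbounded functions near the boundary contribute no fixed points [prop (3.3)].

In §4 we show that $\mathcal F=E^{\phi=1}$ is a constructible sheaf [prop (4.1)] and prove the comparisons [thm (4.3)]. Over an algebraically closed field we obtain in particular exact sequences
$$0\to H^i_{\text{ét},c}(X,\mathcal F)\to H^i_{\mathrm{rig},c}(X,E)\xrightarrow{1-\phi}H^i_{\mathrm{rig},c}(X,E)\to0 .$$
After a twist, they describe for every $E$ the part of the cohomology whose slope is the least slope of $E$ [cor (4.4)]. Over a finite field they give, for these sheaves, a degree-by-degree form of the conjecture of Katz proved by Emerton and Kisin [E-K], and a bound on weights [cor (4.5)]. The ranges of slopes cannot be enlarged [prop (4.6)].

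The first assertion of [Et, (3.3.13)] is a syntomic formula for unit-root $E$, in which supports are imposed by extension by zero. With that definition it fails for the affine line [rem (4.7)]. Theorem (4.3)(1) corrects it as well as extending it, and the proof of (4.3) uses no result of [Et].

Several tools are borrowed. Descent to semiperfect rings comes from Fontaine and Messing [F-M] (see also [Dr]), and the double complex of (2.3) is modelled on [Bh-dJ]. Qin [Q] gives other descriptions of rigid cohomology without embeddings. Contraction by Frobenius goes back to Dwork, and (3.1) is a variant of a result of Katz [Ka, 2.6]. The main contribution lies in parts (2) and (3) of (4.3).

## 1. Thickenings and Robba rings

**1.0.** Let $k$ be a perfect field containing $\mathbb F_q$, $q=p^a$, and let $W=W(k)$. Let $L$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ and uniformizer $\pi$. Put
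$$\mathcal V=W\otimes_{W(\mathbb F_q)}\mathcal O_L,\qquad K=\mathcal V[1/p],\qquad \sigma=F^a\otimes1,\qquad W_{\mathcal V}(-)=W(-)\otimes_W\mathcal V .$$
This is the setting of [Et, (3.3.13)], with $L=K^\sigma$. Valuations and slopes are normalized by $v(q)=1$.

Throughout, $X$ is a separated $k$-scheme of finite type and $E$ is an overconvergent $F^a$-isocrystal on $X/K$. We replace $X$ by $X_{\rm red}$, which changes neither its étale nor its rigid cohomology. By Nagata's theorem and a blow-up, we fix a reduced compactification $j:X\hookrightarrow\overline X$ whose boundary is the support of an effective Cartier divisor $Z$. An open $U=\operatorname{Spec}A$ of $\overline X$ is *small* if it is affine and $Z\cap U$ has an equation $f\in A$.

For an endomorphism $\psi$ of a complex $C$, let $R\mathrm{Fix}_\psi C$ be the mapping fibre of $1-\psi$. An equivariant map is a *$\psi$-equivalence* if it induces a quasi-isomorphism on $R\mathrm{Fix}_\psi$.

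**1.1.** Let $N$ be a $p$-adically complete torsion-free $\mathcal V$-module with an endomorphism $t$. Give $N[1/p]$ the norm with values in $|K|$ and unit ball $N$. For a series $x=\sum_{i\in\mathbb Z}x_iT^i$ with $x_i\in N[1/p]$, put $|x|_\rho=\sup|x_i|\rho^i$.

Let $\mathcal L(N)$ be the space of series such that $|x_i|\rho^i\to0$ as $i\to\pm\infty$, for all $\rho<1$ close enough to $1$. Let $\mathcal L^b(N)$ be the subspace where the $x_i$ are bounded, and $\mathcal L^\dagger(N)$ the subspace where they tend to $0$. For $?\in\{\dagger,b,\emptyset\}$ put
$$\mathcal R^?(N)=\mathcal L^?(N)/(T-t)\mathcal L^?(N).$$
We call $N$ *admissible* if the $t$-power torsion of $N/\pi N$ is killed by a single power $t^c$, $c\geq1$.

**Lemma (1.1.1).** *Let $N$ be admissible and $x\in\mathcal L(N)$. If $(T-t)x$ has coefficients in $N$, so has $x$. Hence $T-t$ is injective, and each $\mathcal R^?$ preserves the exactness of bounded complexes of admissible modules.*

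*Proof.* We have $x_{i-n}\equiv t^nx_i \bmod N$ for $n\geq0$, and $x_{i-n}\in N$ for large $n$. If $|x_i|>1$, then $|t^nx_i|<|x_i|$ for large $n$, so $|t^cx_i|\le|\pi x_i|$. Thus $|x_{i-c}|\le\max(1,|\pi x_i|)$ for all $i$. If some $|x_i|$ exceeded $1$, we would get $|x_{i+nc}|\geq|\pi|^{-n}$ for all $n\geq0$, which is impossible in $\mathcal L(N)$.

Injectivity follows by scaling. In an exact complex of admissible modules every cocycle has a primitive of the same norm, so $\mathcal L^?$ preserves exactness. By injectivity of $T-t$, so does $\mathcal R^?$. $\square$

**1.2.** A *thickening* of a small open $\operatorname{Spec}A$ is a $p$-adically complete torsion-free $\mathcal V$-algebra $N$ with a $k$-algebra map $A\to(N/\pi)_{\rm red}$. A *parameter* is an element $t\in N$ lifting the image of an equation of $Z$. A *Frobenius map* between thickenings is a $\sigma$-linear ring map compatible with the $q$-th power map of $A$.

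**Lemma (1.2.1).** *The rings $\mathcal R^?(N)$ are canonically independent of the parameter. They are functorial for morphisms of thickenings and for Frobenius maps.*

*Proof.* Consider $g=uT^e+\epsilon$, where $u\in N^\times$, $e\geq1$, and $\epsilon\in N[T]$ is nilpotent modulo $p$. Some power of $\epsilon/T^e$ lies in $pN[T^{\pm1}]$. The binomial series therefore gives $\rho_0<1$ and $c_0$ such that
$$|g^i|_\rho\le c_0\,\rho^{ei}\qquad(i\in\mathbb Z,\ \rho_0\le\rho\le1).$$
So $x\mapsto x(g)$ is a ring endomorphism of each $\mathcal L^?(N)$. It sends $T-g(t)$ into the ideal $(T-t)$.

Let $g'$ be another such polynomial, with the same $e$ and with $g'(t)=g(t)$, and choose $c_0,\rho_0$ valid for both. Then $g-g'\in(T-t)$, and $g^i-g'^i=(g-g')h_i$ with $|h_i|_\rho\le c_0^2\rho^{e(i-1)}$. Hence $x(g)\equiv x(g')$ modulo $(T-t)\mathcal L^?(N)$. The induced maps on quotients thus depend only on $e$ and $g(t)$, and they are compatible with composition.

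Two parameters satisfy $t'=g(t)$ with $e=1$. The image of a parameter under a Frobenius map is $g(t)$ with $e=q$. $\square$

If $t$ is a unit, then $\mathcal R^\dagger(N)=N[1/p]$ and $\mathcal R(N)=0$.

**1.3.** A *chart* of a small open $U=\operatorname{Spec}A$ is a surjection $P=W\{x_1,\dots,x_n\}\to A$ from a ring of restricted power series, sending $t=x_1$ to an equation $f$ of $Z$. Let $I$ be its kernel, and lift Frobenius by $F(x_l)=x_l^p$. For $m\geq1$, let $D_m$ be the $p$-adic completion of $P[I^m/p]\subset P[1/p]$, and put $B_m=D_m\otimes_W\mathcal V$.

The ring $B_m$ is a noetherian thickening. Its generic fibre is the affinoid $[U]_m$ defined by $|g|\le|p|^{1/m}$ for $g\in I$, and these affinoids exhaust the tube $]U[$. By Kiehl's theorem B, $\mathcal R^\dagger(B_m)$ and $\mathcal R(B_m)$ are the direct limits, as $\rho\to1$, of the rings of functions on
$$[U]_m\cap\{|t|\geq\rho\}\qquad\text{and}\qquad[U]_m\cap\{\rho\le|t|<1\}.$$
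The realization of $E$ on a strict neighbourhood of $]X\cap U[$ therefore defines a finite projective $\mathcal R^\dagger(B_m)$-module $E(B_m)$.

For any thickening $N$ of $U$, lift $A\to(N/\pi)_{\rm red}$ to $P\to N$. This extends to $B_m\to N$ for large $m$, and we put
$$E(N)=E(B_m)\otimes_{\mathcal R^\dagger(B_m)}\mathcal R^\dagger(N),\qquad E_c(N)=\big[E(N)\to E(N)\otimes_{\mathcal R^\dagger(N)}\mathcal R(N)\big],\tag{1.3.1}$$
the complex being in degrees $0$ and $1$.

Two choices of chart and lifting give a lifting on the product chart. There the realization of $E$ is the inverse image of its realization on either factor. So $E(N)$ and $E_c(N)$ are independent of the choices and functorial in $(U,N)$. Through the Frobenius structure of $E$, they are also functorial for Frobenius maps. The maps induced by $F^a\otimes\sigma$ are all denoted $\phi$.

## 2. Cohomologies with compact supports

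**2.1.** Cover $\overline X$ by the family of all charts of all small opens. Since $\overline X$ is separated, a finite product of charts is a chart of the intersection. Each global cohomology below is the total Čech complex of its local versions on these products. It is therefore enough to make comparisons on one chart, naturally for maps of charts sending coordinates to coordinates.

The local version of $R\Gamma_{\mathrm{rig},c}(X/K,E)$ is the de Rham cohomology of $E$ on a strict neighbourhood, with supports in $]X\cap U[$ (see [B 1], [LS]). It is the derived limit of the same cohomology on the traces of this neighbourhood on the $[U]_m$. For $\rho$ close to $1$, such a trace is admissibly covered by $[U]_m\cap\{|t|\geq\rho\}$ and by its part where $|t|<1$. By Mayer–Vietoris and theorem B, the local complex is
$$R\varprojlim_m C_m,\qquad C_m=E_c(B_m)\otimes_P\Omega^\bullet_P.\tag{2.1.1}$$

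Call a map of complexes $\alpha:C\to C'$ a *Frobenius isogeny* if there is $\beta:C'\to C$ with $\beta\alpha=\phi$ and $\alpha\beta=\phi$. Then $\phi$ is nilpotent on the cohomology of the cone of $\alpha$. So $\alpha$ is a $\pi^{-s}\phi^r$-equivalence for all $r\geq1$ and $s\in\mathbb Z$. It also induces an isomorphism on
$$R\varprojlim_\phi C:=R\varprojlim(\cdots\xrightarrow{\phi}C\xrightarrow{\phi}C).$$
Since $F(I^m)\subset I^{pm}+pP$, Frobenius maps $B_m$ to $B_{m+1}$. Hence:

(2.1.2) *The restriction $C_{m+1}\to C_m$ is a Frobenius isogeny for every $m\geq1$.*

A $k$-algebra $S$ is *semiperfect* if its Frobenius is surjective. Its ring $A_{\rm cris}(S)$ is the $p$-completed divided power envelope of $W(S')\to S$, for any perfect algebra $S'$ surjecting onto $S$ [Dr, §2]. For a $W$-module $C$ put $C^\natural=(C/\text{torsion})^\wedge\otimes_W\mathcal V$. If $S$ is an $A$-algebra, then $A_{\rm cris}(S)^\natural$ is a thickening of $U$.

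**Definition (2.2).** *The syntomic cohomology with compact supports of $E$, relative to $(\overline X,Z)$, is*
$$R\Gamma_{\mathrm{synt},c}(X,E)=R\varprojlim_S E_c\big(A_{\rm cris}(S)^\natural\big),$$
*where $\operatorname{Spec}S$ runs over the semiperfect affine $\overline X$-schemes (of suitably bounded cardinality) lying over some small open.*

The same limit taken on $A_{\rm cris}(S)/p^n$ gives crystalline cohomology, that is, the syntomic cohomology of the sheaf $\mathcal O_n^{\rm cris}$ of [F-M]. This explains the name. The local version of (2.2) is the limit over semiperfect $A$-algebras.

**Proposition (2.3).** *Let $\mathcal D$ be the completed divided power envelope of a chart $P\to A$. The local version of (2.2) is naturally isomorphic to $C_{\rm pd}=E_c(\mathcal D^\natural)\otimes_P\Omega_P^\bullet$. There is a natural Frobenius isogeny $C_{\rm pd}\to C_1$.*

*Proof.* A $\mathcal V$-derivation $\partial$ of a thickening $N$ acts on $E_c(N)$ through the morphism $1+\varepsilon\partial:N\to N[\varepsilon]/(\varepsilon^2)$. This defines the de Rham differentials used here. Applied to $p\,\partial/\partial x_l$ on $B_m$, it recovers the connection of $E$.

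Let $y_0,\dots,y_i$ be $n$-tuples of variables, each mapping to the image of $(x_1,\dots,x_n)$ in $A$, and put
$$S^i=A\otimes_{k[y_0,\dots,y_i]}k[y_0^{1/p^\infty},\dots,y_i^{1/p^\infty}].$$
These rings are semiperfect and form the Čech nerve of $A\to S^0$. Every semiperfect $A$-algebra receives a map from $S^0$. So the local limit is computed by $E_c(A_{\rm cris}(S^\bullet)^\natural)$.

Let $\mathcal D^i$ be the completed divided power envelope of $P\otimes_WW[y^{1/p^\infty}]\to S^i$. Envelopes commute with flat base change [B-O, 3.21]. Writing $\langle\ \rangle$ for divided power polynomial algebras, we get
$$\mathcal D^i=A_{\rm cris}(S^i)\langle x-y_0\rangle^\wedge=\big(\mathcal D\langle y_0-x,\dots,y_i-x\rangle\otimes_{W[y]}W[y^{1/p^\infty}]\big)^\wedge .$$
By the first description and the Poincaré lemma, $A_{\rm cris}(S^i)\to\mathcal D^i\otimes\Omega_P^\bullet$ is an $A_{\rm cris}(S^i)$-linear homotopy equivalence. By the second, $\mathcal D^\bullet$ is the completed Čech nerve of $\mathcal D\to\mathcal D^0$, and this map has a $\mathcal D$-linear retraction. So $\mathcal D\to\mathcal D^\bullet$ is a $\mathcal D$-linear homotopy equivalence.

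For a thickening $N_0$ with a parameter, $N\mapsto E(N_0)\otimes[\mathcal R^\dagger(N)\to\mathcal R(N)]$ is an additive functor of the complete torsion-free $N_0$-module $N$. It equals $E_c(N)$ on $N_0$-algebras. Like $\natural$, it preserves homotopy equivalences. Take first $N_0=A_{\rm cris}(S^i)^\natural$ and then $N_0=\mathcal D^\natural$. We obtain equivariant quasi-isomorphisms of total complexes
$$E_c(A_{\rm cris}(S^\bullet)^\natural)\longrightarrow E_c(\mathcal D^{\bullet\natural})\otimes\Omega_P^\bullet\longleftarrow C_{\rm pd}.$$

Finally, $I\subset pD_1$ gives a map $\mathcal D^\natural\to B_1$, and $F(I)\subset p\mathcal D$ gives a Frobenius map $B_1\to\mathcal D^\natural$. Both composites are $\phi$. $\square$

Since $A$ is reduced, $W_{\mathcal V}(A)$ is a thickening of $U$, with parameter $[f]$.

**Proposition-Definition (2.4).** *The module $W_{\mathcal V}(A)$ is admissible. The rule $U\mapsto E_c(W_{\mathcal V}(A))$ defines a complex $W_cE$ of Zariski sheaves on $\overline X$, whose terms are acyclic on small opens. We call $R\Gamma(\overline X,W_cE)$ the Witt cohomology with compact supports of $E$.*

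*Proof.* We have $W_{\mathcal V}(A)/\pi=W(A)/p$. A Witt vector $w$ lies in $pW(A)$ if and only if $w_0=0$ and $w_i\in A^p$ for $i\geq1$. Moreover $[f]^nw=(f^{np^i}w_i)_i$. Now $f$ is not a zero divisor, and $A/A^p$ is a finite module over the noetherian ring $A^p$, so its $f^p$-power torsion is bounded. This proves admissibility.

For a finite covering of $U$ by small opens, the augmented alternating Čech complex of $W\mathcal O$ is exact. It stays exact after applying $\mathcal R^?$, by (1.1.1), and after tensoring with the projective module $E(W_{\mathcal V}(A))$. Cartan's criterion concludes. $\square$

The restriction of $W_cE$ to $X$ is simply the value of $E$ on $W_{\mathcal V}(\mathcal O_X)$.

## 3. Fixed points of Frobenius

**3.0.** Fix a chart and put $B=B_2$. Sending each $x_l$ to the Teichmüller representative of its image gives an $F$-equivariant map $P\to W(A)$. It takes $I$ into $VW(A)$. Since $V(w)V(w')=pV(ww')$, it extends to $\theta:D_2\to W(A)$.

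The kernel $\mathfrak a$ of the composite $D_2\to A$ is generated by $I^2/p$, which contains $I$. From $F(I)\subset I^p+pP\subset pD_2$ we get
$$F(\mathfrak a)\subset pD_2.\tag{3.0.1}$$

For $?\in\{\dagger,b\}$, let $\mathcal O^?$ be the quotient by $T-t$ of the ring of series in $\mathcal L^?(B)$ with coefficients in $B$. By (1.1.1) it is a subring of $\mathcal R^?(B)$, and $\mathcal O^?[1/p]=\mathcal R^?(B)$. The ring $\mathcal O^\dagger$ is a quotient of the weak completion of $B[T^{-1}]$ over the noetherian ring $B$, so it is noetherian [Fu]. With a hat now denoting $t$-adic or $f$-adic completion,
$$\mathcal O^\dagger/p^n=(B/p^n)[1/t],\qquad\mathcal O^b/p^n=\widehat{(B/p^n)}[1/t].$$

Let $R$ and $R'$ be the perfections of $A[1/f]$ and $\widehat A[1/f]$. The map $\theta$ and its reductions $B/(p^n,t^m)\to W_n(A/f^m)\otimes\mathcal V$ induce compatible equivariant maps
$$\theta:\mathcal O^\dagger\to W_{\mathcal V}(R),\qquad\theta':\mathcal O^b\to W_{\mathcal V}(R').$$
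Their description modulo $p^n$ shows that they are independent of the parameter and natural in the chart.

Modulo $\pi$, each is the quotient by the ideal generated by $\mathfrak a$, followed by perfection. So (3.0.1) gives:

(3.0.2) *Modulo $\pi$, Frobenius is locally nilpotent on the kernels and cokernels of $\theta$ and $\theta'$. As $A$ is reduced, $\phi$ kills the kernel of $\theta\bmod\pi$.*

Let $M$ be a finite projective $\mathcal R^\dagger(B)$-module with a semilinear endomorphism $\phi$, not necessarily injective. We call $M$ *effective* if it is spanned by a $\phi$-stable finitely generated $\mathcal O^\dagger$-submodule. We call it *standard* if this submodule can be chosen free.

**Lemma (3.1).** *If the slopes of $E$ at the generic points of $X$ are $\geq0$, then $E(B)$ is effective.*

*Proof.* Add to $E(B)$ a projective complement with $\phi=0$, so as to get a free module. Let $\Phi_n$ be the matrix of $\phi^n$. Let $b_n\geq0$ be the least integer such that $\pi^{b_n}\Phi_n$ has entries in $\mathcal O^\dagger$.

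The ring $R$ embeds in a finite product of algebraically closed fields, one for each generic point. Over each of them the Dieudonné–Manin theorem provides a $\phi$-stable lattice. Hence there is $c\geq0$ such that all the matrices $\pi^c\theta(\Phi_n)$ have entries in $W_{\mathcal V}(R)$.

By (3.0.2), if $y\in\mathcal O^\dagger$ and $\pi$ divides $\theta(y)$, then $\pi$ divides $\phi(y)$. So each application of $\phi$ to the entries of $\Phi_n$ lowers the exponent of their denominator, as long as this exponent exceeds $c$. From $\Phi_{m+n}=\Phi_m\,\phi^m(\Phi_n)$ we deduce
$$b_{m+n}\le b_m+\max(c,\ b_n-m).$$
With $n=c+1$ this gives $b_{m+c+1}\le b_m+c$ for all large $m$. Hence $b_m\le m$ for some $m\geq1$. For this $m$ and all $n$ we have $b_{m+n}\le\max(b_m+c,b_n)$, so the sequence $(b_n)$ is bounded.

Take a finite set of generators of $E(B)$. Their iterates under $\phi$ span a stable submodule of a finite $\mathcal O^\dagger$-module. It is finitely generated because $\mathcal O^\dagger$ is noetherian. $\square$

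In particular the slopes are then $\geq0$ at every point. We say that *$E$ has slopes $\geq0$*.

**Lemma (3.2).** *Every effective module is a quotient of a standard one, with effective kernel. Let $G$ be an exact functor from effective modules to complexes concentrated in a fixed finite range of degrees. If $G(M)$ is acyclic for standard $M$, it is acyclic for all effective $M$.*

*Proof.* Map a finite free $\mathcal O^\dagger$-module onto the stable submodule, and lift $\phi$ on a basis. After inverting $p$, the kernel $M'$ is projective, and it is effective by noetherianity. Then $H^iG(M)\simeq H^{i+1}G(M')$. Iterate until the degree leaves the given range. $\square$

**Proposition (3.3).** *Let $M$ be effective and $r\geq1$. Let $N$ be an admissible $B$-module with a $\phi^r$-semilinear endomorphism $\psi_N$. Extend $\psi_N$ to series by $T\mapsto T^{q^r}$, and let $\psi=\phi^r\otimes\psi_N$.*

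1. *The map $M\otimes\mathcal R^b(N)\to M\otimes\mathcal R(N)$ is a $\psi$-equivalence.*
2. *If $\psi_N(N)\subset\pi N$, so is $M\otimes\mathcal R^\dagger(N)\to M\otimes\mathcal R(N)$.*

*Proof.* Put $Q=q^r$. By (3.2) we may take $M$ standard, of rank $d$. Lift the matrix of $\phi^r$ to a matrix $\widetilde\Phi$ over $\mathcal L^\dagger(B)$ with coefficients in $B$. The exact sequences
$$0\to\mathcal L^?(N)^d\xrightarrow{T-t}\mathcal L^?(N)^d\to M\otimes\mathcal R^?(N)\to0$$
are equivariant for the operators $\frac{T^Q-t^Q}{T-t}\widetilde\Phi\psi_N$, $\widetilde\Phi\psi_N$ and $\psi$.

So let $\Theta=\sum\Theta_iT^i$ be any matrix over $\mathcal L^\dagger(B)$ with $|\Theta_i|\le1$. It suffices to show that $1-\Theta\psi_N$ is bijective on $(\mathcal L(N)/\mathcal L^b(N))^d$, and in case (2) on $(\mathcal L(N)/\mathcal L^\dagger(N))^d$.

Choose $\rho_0<1$ and $c\geq0$ with $|\Theta_i|\rho_0^i\le1$ for $i<-c$. Then $|\Theta|_\rho\le\rho^{-c}$ for $\rho_0\le\rho\le1$. Choose an integer $m$ with $(Q-1)m\geq c+1$. Let $H^?\subset\mathcal L^?(N)^d$ consist of the series supported in degrees $\geq m$. The two quotients above are $H/H^b$ and $H/H^\dagger$.

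Let $\Psi$ be the operator on $H$ which applies $\Theta\psi_N$ and then deletes the terms of degree $<m$. The deleted part lies in $\mathcal L^\dagger(N)^d$, so $\Psi$ induces $\Theta\psi_N$ on both quotients. For $x\in H$ and $\rho_0\le\rho<1$,
$$|\Psi x|_\rho\le\rho^{-c}|x|_{\rho^Q}\le\rho^{(Q-1)m-c}|x|_\rho\le\rho\,|x|_\rho .$$
Hence $1-\Psi$ is bijective on the Fréchet space $H$ and preserves each of these norms. An element $x$ lies in $H^b$ exactly when $|x|_\rho$ stays bounded as $\rho\to1$. So $1-\Psi$ is also bijective on $H^b$, which proves (1).

In case (2), $\Psi$ has norm $\le|\pi|$ on the Banach space $(H^\dagger,|\cdot|_1)$. So $1-\Psi$ is bijective there too. $\square$

**Proposition (3.4).** *For effective $M$, the map*
$$[M\to M\otimes\mathcal R^b(B)]\longrightarrow[M\otimes_{\mathcal O^\dagger}W_{\mathcal V}(R)\to M\otimes_{\mathcal O^\dagger}W_{\mathcal V}(R')]$$
*is a $\phi$-equivalence.*

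*Proof.* By (3.2) we may take $M$ standard, with Frobenius matrix $\Phi$ over $\mathcal O^\dagger$. The map is then obtained by inverting $p$ in
$$[\mathcal O^\dagger\to\mathcal O^b]^d\longrightarrow[W_{\mathcal V}(R)\to W_{\mathcal V}(R')]^d .$$
The complex $[\mathcal O^\dagger\to\mathcal O^b]$ is quasi-isomorphic to the two-term complex given by $T-t$ on $B[[T]]/B\{T\}$. So both sides are derived $\pi$-complete, and their terms are torsion-free. By the derived Nakayama lemma we may reduce modulo $\pi$. By (3.0.2), $\Phi\phi$ is then locally nilpotent on the kernel and cokernel in each degree. Hence $1-\Phi\phi$ is bijective on them. $\square$

**Proposition (3.5).** *Suppose that $E$ has slopes $\geq0$. Let $\psi=\pi^{-s}\phi^r$, with $r\geq1$ and $s\,v(\pi)<r$. Then the maps*
$$R\varprojlim_mC_m\to C_2\to E_c(B)\xrightarrow{\theta}E_c(W_{\mathcal V}(A))$$
*are $\psi$-equivalences.*

*Proof.* For the first map, use (2.1.2).

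For an admissible $B$-module $N$, write $\Gamma(N)=E(B)\otimes[\mathcal R^\dagger(N)\to\mathcal R(N)]$. If $N$ has a Frobenius with $\phi(N)\subset qN$, then $\psi(N)\subset\pi N$. So (3.1) and (3.3)(2) give
$$R\mathrm{Fix}_\psi\,\Gamma(N)=0.\tag{3.5.1}$$
This applies to $N=B\otimes_P\Omega_P^i$ for $i\geq1$, which settles the second map.

For the third map, let $G$ be the $p$-completed free $D_2$-module on symbols $e_w$, $w\in W(A)$. Put $N=D_2\oplus G$. Extend $\theta$ to a $D_2$-linear map $\eta:N\to W(A)$ by $\eta(e_w)=V(w)$. It is surjective, because $D_2\to A$ is. Choose a preimage $\tilde w\in N$ of each $w$, and extend $F$ semilinearly and continuously to $N$ by
$$F(e_w)=p\,\tilde w .$$
Since $FV=p$, the map $\eta$ commutes with $F$. On $N/D_2$, the map $F$ is divisible by $p$.

The same holds on $J=\ker\eta$. Indeed, if $(b,g)\in J$, then $\theta(b)\in VW(A)$, so $b\in\mathfrak a$. By (3.0.1), $F(b,g)\in pN\cap J$. This intersection is $pJ$, because $W(A)$ is torsion-free.

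Now tensor with $\mathcal V$. The modules $N$ and $N/D_2$ become admissible, being free over $B/\pi$ modulo $\pi$. So does $J$, since $J/p\subset N/p$. By (1.1.1) and (2.4), $\Gamma$ preserves the exact sequences
$$0\to B\to N_{\mathcal V}\to(N/D_2)_{\mathcal V}\to0,\qquad0\to J_{\mathcal V}\to N_{\mathcal V}\to W_{\mathcal V}(A)\to0 .$$
Apply (3.5.1) to $(N/D_2)_{\mathcal V}$ and $J_{\mathcal V}$. It shows that both maps $\Gamma(B)\to\Gamma(N_{\mathcal V})\to\Gamma(W_{\mathcal V}(A))$ are $\psi$-equivalences. $\square$

## 4. Comparison with rigid cohomology

**4.0.** We use constructible $L$-sheaves on the pro-étale site. On a noetherian scheme they form an abelian category, equivalent to that of constructible $\pi$-adic systems $(\mathcal F_n)$ up to isogeny [Bh-S, §6.8]. As usual,
$$R\Gamma_{\text{ét},c}(X,\mathcal F)=R\Gamma(\overline X,j_!\mathcal F)=\big(R\varprojlim_nR\Gamma(\overline X_{\text{ét}},j_!\mathcal F_n)\big)[1/p].$$

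For an affine $X$-scheme $\operatorname{Spec}C$ lying over a small open, put
$$\mathcal W(C)=W_{\mathcal V}(C_{\rm perf}),\qquad\mathcal E(C)=E(\mathcal W(C)).$$
Let $Y$ be a noetherian $X$-scheme. On its pro-étale site, $\mathcal W$ is a sheaf and is acyclic on affines, because it is a surjective limit of successive extensions of the quasi-coherent sheaf $\mathcal O_{\rm perf}$. Over a small open, $\mathcal E$ is a direct summand of some $\mathcal W[1/p]^d$, so it has the same properties there.

Let $\mathcal F_Y$ be the kernel of $1-\phi$ on $\mathcal E$. We call $\mathcal F=\mathcal F_X$ the *unit-root sheaf* of $E$. For unit-root $E$ it is the usual associated lisse sheaf.

**Proposition (4.1).** *Suppose that $E$ has slopes $\geq0$. Then $\mathcal F$ is a constructible $L$-sheaf, $\mathcal F_Y$ is its inverse image, and the sequence*
$$0\to\mathcal F_Y\to\mathcal E\xrightarrow{1-\phi}\mathcal E\to0$$
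*is exact. The rank of $\mathcal F$ at a point is the multiplicity of the slope $0$ there.*

*Proof.* We may work over a chart, where $\mathcal E=E(B)\otimes_{\mathcal O^\dagger}\mathcal W$. We prove the first assertions for $M\otimes\mathcal W$, with $M$ any effective module.

Suppose first that $M$ is standard, with matrix $\Phi$. Let $\overline\Phi$ be its image over $A[1/f]$. The endomorphism $z\mapsto z-\overline\Phi z^{(q)}$ of $\mathbb G_a^d$ is étale. It is surjective, since the fibres of $\mathbb G_a^d$ are connected. Its kernel is an affine étale group scheme. Thus $1-\phi$ is surjective on $(\mathcal W/\pi)^d$, and its kernel is constructible and compatible with base change.

By the snake lemma, the same holds on $(\mathcal W/\pi^n)^d$, and the kernels $\mathcal F_n$ form a $\pi$-adic system. Countable limits of surjective systems are exact on the pro-étale site [Bh-S, §§3.1, 4.2]. Passing to the limit and inverting $p$ settles the standard case.

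An effective $M$ is a quotient of a standard module, so $1-\phi$ is surjective on $M\otimes\mathcal W$. Its kernel is therefore an exact functor of $M$. By (3.2), $M$ is the cokernel of a map of standard modules. Constructibility and base change follow.

For the rank, take for $Y$ a geometric point and apply the Dieudonné–Manin theorem. $\square$

**Lemma (4.2).** *Under the same hypothesis there is an isomorphism, natural in the small open $U$,*
$$R\Gamma(U,j_!\mathcal F)\simeq R\mathrm{Fix}_\phi\big[\mathcal E(A[1/f])\to\mathcal E(\widehat A[1/f])\big].$$

*Proof.* We use two facts about a torsion étale sheaf $\mathcal G$ on $\operatorname{Spec}A$, both valid for $p$-torsion.

* The complex $R\Gamma(A,\mathcal G)$ is the homotopy fibre product of $R\Gamma(A[1/f],\mathcal G)$ and $R\Gamma(\widehat A,\mathcal G)$ over $R\Gamma(\widehat A[1/f],\mathcal G)$. This is formal glueing [Bh-M, thms 5.4 and 6.4].
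* One has $R\Gamma(\widehat A,\mathcal G)=R\Gamma(A/f,\mathcal G)$ [Ga].

For $\mathcal G=j_!\mathcal F_n$ the last complex vanishes. After passing to the limit and inverting $p$, $R\Gamma(U,j_!\mathcal F)$ is thus the fibre of $R\Gamma(A[1/f],\mathcal F)\to R\Gamma(\widehat A[1/f],\mathcal F)$. Compute both terms by (4.1) and the acyclicity of $\mathcal E$. $\square$

We recall that the spaces $H^i_{\mathrm{rig},c}(X/K,E)$ are finite-dimensional [Ke 1], and that $\phi$ is bijective on them [E-LS 1, 2.1].

**Theorem (4.3).** *Let $k$ be perfect, $X$ a separated $k$-scheme of finite type, and $E$ an overconvergent $F^a$-isocrystal on $X/K$.*

*(1) There is a Frobenius-equivariant isomorphism*
$$R\Gamma_{\mathrm{rig},c}(X/K,E)\simeq R\varprojlim_\phi R\Gamma_{\mathrm{synt},c}(X,E).$$

*(2) Suppose that $E$ has slopes $\geq0$. Let $\psi=\pi^{-s}\phi^r$, with $r\geq1$ and $\lambda=s\,v(\pi)/r<1$. Then*
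$$R\mathrm{Fix}_\psi\,R\Gamma_{\mathrm{rig},c}(X/K,E)\xrightarrow{\ \sim\ }R\mathrm{Fix}_\psi\,R\Gamma(\overline X,W_cE).$$
*If $k$ is algebraically closed, the $i$-th cohomology of the right side, tensored over $K^{\sigma^r}$ with $K$, is the part of slope $\lambda$ of $H^i_{\mathrm{rig},c}(X/K,E)$.*

*(3) Suppose that $E$ has slopes $\geq0$, and let $\mathcal F$ be its unit-root sheaf. There is a distinguished triangle*
$$R\Gamma_{\text{ét},c}(X,\mathcal F)\to R\Gamma_{\mathrm{rig},c}(X/K,E)\xrightarrow{1-\phi}R\Gamma_{\mathrm{rig},c}(X/K,E).$$
*If $k$ is algebraically closed, it yields for every $i$ an exact sequence*
$$0\to H^i_{\text{ét},c}(X,\mathcal F)\to H^i_{\mathrm{rig},c}(X/K,E)\xrightarrow{1-\phi}H^i_{\mathrm{rig},c}(X/K,E)\to0 .$$

*These comparisons are functorial in $E$ and involve no choice beyond $(\overline X,Z)$.*

*Proof of (1).* On a chart, consider
$$R\varprojlim_mC_m\longrightarrow C_1\longleftarrow C_{\rm pd}.$$
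By (2.1.2) and (2.3), both maps become isomorphisms after applying $R\varprojlim_\phi$. Passing to total Čech complexes, we get
$$R\varprojlim_\phi R\Gamma_{\mathrm{rig},c}(X/K,E)\simeq R\varprojlim_\phi R\Gamma_{\mathrm{synt},c}(X,E).$$
The left side is $R\Gamma_{\mathrm{rig},c}(X/K,E)$, since $\phi$ is bijective on its cohomology.

*Proof of (2).* The maps of (3.5) are natural in the chart, and $R\mathrm{Fix}_\psi$ commutes with total Čech complexes. By (2.1.1) and (2.4), this gives the isomorphism.

Let $k$ be algebraically closed. By the Dieudonné–Manin theorem, $1-\psi$ is surjective on each $H^i_{\mathrm{rig},c}(X/K,E)$, and its kernel is a $K^{\sigma^r}$-form of the part of slope $\lambda$. The second assertion follows.

*Proof of (3).* On a chart, put $M=E(B)$. It is effective by (3.1). Consider the natural maps
$$R\varprojlim_mC_m\to E_c(B)\leftarrow[M\to M\otimes\mathcal R^b(B)]\to\big[\mathcal E(A[1/f])\to\mathcal E(\widehat A[1/f])\big].$$
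They are $\phi$-equivalences: the first by (3.5), the second by (3.3)(1) with $N=B$, and the third by (3.4). By (4.2), $R\mathrm{Fix}_\phi$ of the last complex is $R\Gamma(U,j_!\mathcal F)$. Passing to total Čech complexes gives the triangle.

If $k$ is algebraically closed, the surjectivity of $1-\phi$ breaks the long exact sequence into short ones. $\square$

For unit-root $E$, part (3) gives [Et, (3.3.13)(2)]. For constant $E$, part (2) applied to the proper schemes $\overline X$ and $Z_{\rm red}$ gives the comparison of [B-B-E].

**Corollary (4.4).** *Let $k$ be algebraically closed and let $E$ be arbitrary. Let $\mu=s\,v(\pi)/r$ be at most equal to every slope of $E$; for instance, $\mu$ may be the least slope. Then $\mathcal F_\mu=\mathcal E^{\phi^r=\pi^s}$ is a constructible $K^{\sigma^r}$-sheaf, and $H^i_{\text{ét},c}(X,\mathcal F_\mu)\otimes_{K^{\sigma^r}}K$ is the part of slope $\mu$ of $H^i_{\mathrm{rig},c}(X/K,E)$.*

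*Proof.* Apply (4.1) and (4.3)(3) to $(E,\pi^{-s}\phi^r)$, with $q^r$ in place of $q$. $\square$

**Corollary (4.5).** *Let $k=\mathbb F_q$ and suppose that $E$ has slopes $\geq0$. The eigenvalues of geometric Frobenius on $H^i_{\text{ét},c}(X_{\bar k},\mathcal F)$ are, with multiplicities, the unit eigenvalues of $\phi$ on $H^i_{\mathrm{rig},c}(X/K,E)$. If $E$ is $\iota$-pure of weight $w\in\mathbb Z$, each of them satisfies $|\iota\alpha|\le q^{(w+i)/2}$.*

*Proof.* Put $H=H^i_{\mathrm{rig},c}(X/K,E)$, and let $\breve K$ be the completed maximal unramified extension of $K$. Rigid cohomology commutes with extension of the base field. So (4.3)(3) gives
$$H^i_{\text{ét},c}(X_{\bar k},\mathcal F)\simeq(H\otimes_K\breve K)^{\phi\otimes\sigma=1}.$$
This is Galois-equivariant, because $(\overline X,Z)$ is defined over $k$. Geometric Frobenius acts on the right side by $1\otimes\sigma^{-1}=\phi\otimes1$, which proves the first assertion. The second follows because $H$ has $\iota$-weights $\le w+i$ [Ke 2, 5.3.2]. $\square$

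**Proposition (4.6).** *Let $k$ be algebraically closed.*

1. *The bound $\lambda<1$ in (4.3)(2) cannot be replaced by $\lambda\le1$.*
2. *The slopes of $E$ are $\geq0$ if and only if there is a constructible complex $\mathcal G$ of $L$-sheaves on $X$ such that*
$$H^i_{\text{ét},c}(Y,g^*\mathcal G)\simeq H^i_{\mathrm{rig},c}(Y/K,g^*E)^{\phi=1}$$
*for all $i$ and all separated morphisms $g:Y\to X$ of finite type.*

*Proof.* For (1), take $X=\mathbb P^1$ and $E$ constant. Then $H^2_{\rm rig}$ has slope $1$, while the Witt cohomology is $K$, of slope $0$.

For (2), if the slopes are $\geq0$, take $\mathcal G=\mathcal F$ and use (4.1) and (4.3).

Otherwise, since the Newton polygon is constructible [Ke 3, §3], $E$ has a slope $-\lambda<0$ at some closed point $x$. Put $n=\lfloor\lambda\rfloor$. If $\lambda=n$, let $Y=\mathbb A^n$. If not, let $Y=\mathbb A^n\times(\mathcal A\smallsetminus\{0\})$, where $\mathcal A$ is an abelian variety whose slopes are $\lambda-n$ and $1-\lambda+n$ [Ta].

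In both cases $H^*_{\mathrm{rig},c}(Y/K)$ contains the slope $\lambda$ and not the slope $0$. So $H^*_{\text{ét},c}(Y,L)=0$ by (4.3). Let $g$ be the constant map with value $x$. Then $H^*_{\text{ét},c}(Y,g^*\mathcal G)=0$ for every $\mathcal G$. But $H^*_{\mathrm{rig},c}(Y/K)\otimes E_x$ contains the slope $0$, hence has nonzero fixed vectors. $\square$

**Remark (4.7).** In (4.3)(1), the complex $E_c$ cannot be replaced by the extension by zero of [Et, (1.1.1)]. Take $X=\mathbb A^1$, $\mathcal V=W$ and $E$ constant. By [Et, (2.5)], the term of level $0$ in [Et, (3.3.13)(1)] is
$$\big(R\varprojlim_nR\Gamma(\mathbb P^1_{\text{ét}},j_!\Omega^\bullet_{\mathbb A^1/W_n})\big)[1/p].$$
This is the fibre of the map from $R\Gamma_{\rm cris}(\mathbb P^1/W)[1/p]$ to the de Rham complex of $H[1/p]$. Here $H$ is the $p$-completed henselization at infinity, so that $W\{t\}\subset H\subset W[[t]]$.

For positive integers $b$ prime to $p$, consider the forms
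$$\omega_b=\sum_{i\geq0}p^i\,t^{bp^{2i}}\,\frac{dt}t\in W\{t\}\,dt .$$
Every nontrivial linear combination of them has an unbounded primitive. So the $H^2$ of the fibre is infinite-dimensional.

Frobenius descent [B 2] identifies the transition maps between levels with Frobenius, which is an isogeny on the crystalline complex of a smooth scheme. The limit over levels is therefore still infinite-dimensional, whereas $H^2_{\mathrm{rig},c}(\mathbb A^1/K)$ has dimension $1$.
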